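# Effective Strategy Synthesis

Claude

*Autonomous unpublished manuscript*

### When Can an Algorithm Resolve the Nondeterminism of a Probabilistic Program?

**Abstract.** We study programs that combine coin flips with controllable nondeterminism, and ask when an algorithm can resolve the nondeterminism nearly optimally for all inputs at once. By Ornstein's theorem, memoryless strategies suffice if they need not be computable. For computable strategies we prove a trichotomy. If the optimal value is computable at all reachable configurations, no memory is needed. If it is computable on the inputs, or is matched by a computable upper-bound invariant, then *one bit* is sufficient and in general necessary. In particular, a single compiler, given no annotations and no termination guarantee, achieves success probability $1-\varepsilon$ on every input whose optimal success probability is $1$. If the value is known only up to a factor $1-\delta$, then *no finite memory* suffices. Finally, the existence of a determinization meeting a given lower bound is $\Sigma^1_1$-complete. Synthesis is therefore strictly harder than verification, and it has no sound and relatively complete calculus.

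## 1 Introduction

A *nondeterministic probabilistic program* leaves some decisions to chance and others to an agent. *Programmatic strategy synthesis*, introduced by Batz, Biskup, Katoen and Winkler [1], strengthens the guards of the agent's choices so that the resulting *determinization* meets a bound on an expected outcome, for every input.

Their method is complete for upper bounds. For lower bounds, its instances need an invariant for every loop and termination under all strategies. The authors name full automation as a goal, and they justify memoryless strategies by Ornstein's theorem [12]. That theorem does not say that the guards it provides can be evaluated. This leads to our question:

> *When can an algorithm turn a nondeterministic probabilistic program into an executable program that is nearly optimal on all inputs, and how much memory must it add?*

***Following the Value Is Not Enough.*** Consider the *ladder*, where `*` is the agent's choice and the goal is to terminate:

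```
k := 0;  while (*) { k := k+1 };  { diverge } [2^-k] { skip }
```

The optimal termination probability is $1$ on every rung. Climbing preserves this value and leaving lowers it. A strategy guided by the exact value thus climbs forever and achieves $0$.

***Treating Inputs Separately Is Not Enough.*** For one input and a strictly achievable bound, a suitable finite strategy can be found by exhaustive search. But programs overwrite their variables, so infinitely many inputs may lead to the same configuration. A guard must commit to an action there after examining only finitely many of them.

***Contributions.*** The memory needed by computable, nearly optimal strategies depends on what is known about the optimal value:

| Knowledge of the optimal value | Memory | Theorems |
|---|---|---|
| exact at all reachable configurations | none | 5.1 |
| exact on the inputs, or a tight upper-bound invariant | exactly one bit | 5.5, 5.7, 6.1 |
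| up to a factor $1-\delta$, for any $\delta>0$ | no finite amount | 6.3 |

- **Synthesis without annotations.** One compiler handles all programs and all inputs with optimal success probability $1$ (Corollary 5.8). Upper-bound invariants yield strategies for *lower* bounds, with no side conditions (Theorem 5.7).
- **Ornstein's theorem is not effective.** Some program can terminate with probability at least $0.99$ from every input, yet every finite-memory strategy that guarantees any positive constant computes the halting problem (Theorem 6.3). The halting problem is also always enough (Corollary 5.2).
- **The complexity of the synthesis problem.** The problem posed in [1] is $\Sigma^1_1$-complete, even for termination with probability at least $1/2$ (Theorem 6.5).

***Limitations and Assumptions.*** We treat lower bounds and countable data. Our algorithms use unbounded search, and we make no claim about efficiency. A synthesized guard may fail to return. Such runs count as failures in all our guarantees, and allowing them is unavoidable (Remark 4.1).

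***Paper Structure.*** Sections 2 and 3 fix the model, and Section 4 gives an overview. Section 5 presents the synthesis algorithms and Section 6 the matching impossibility results. Related work follows in Section 7, and Section 8 concludes.

## 2 Programs and Their Controllers

### 2.1 Syntax

We use the probabilistic guarded command language $\mathsf{pGCL}$ [1, 11] with finitely many variables over $\mathbb N$:
$$C ::= \mathtt{skip} \mid x:=E \mid C;C \mid \mathtt{if}\ \varphi_1\to\{C\}\ \square\ \varphi_2\to\{C\} \mid \{C\}\,[p]\,\{C\} \mid \mathtt{while}\ \varphi\to\{C\}.$$
Expressions, guards and the rational probabilities $p$ are total computable functions of the state, and $\varphi_1\vee\varphi_2$ is valid. A *determinization* strengthens the guards of each guarded choice so that exactly one holds. As in [1], the new guards may be arbitrary predicates.

A program is *plain* if it uses only increments, decrements, zero tests, the guard $\mathsf{true}$ and fair coins. Plain programs can run any algorithm and clear their scratch variables afterwards.

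All our counterexamples are plain, and we give them in pseudocode. Each first decodes its parameters from one variable and sets all other variables to zero. It stops on malformed input, and it clears scratch variables after every subroutine. The command `stop` jumps to the end.

### 2.2 Markov Decision Process Semantics

A *configuration* is a pair of a program location and a state. *Inputs* are the configurations at the first location, and $\mathsf{Term}$ is the set of those at the final location.

Every nonterminal configuration $c$ has one or two actions $a$. Each gives a computable rational distribution $P(c,a,\cdot)$ on at most two successors. Determinizations correspond to the memoryless deterministic strategies of this Markov decision process (MDP). Reachability always refers to transitions of positive probability.

We fix a computable *postexpectation* $f:\mathsf{Term}\to\mathbb Q_{\ge0}$. A terminating run earns the value of $f$ at its last configuration. Any other run earns $0$.

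### 2.3 Executable Strategies

**Definition 2.1.** A *controller* $\kappa$ has a set $Q\subseteq\mathbb N$ of modes. It specifies subdistributions of

1. the initial mode, given the input;
2. the action, given the configuration and the mode;
3. the next mode, given the configuration, the mode, the action and the successor.

With the missing probability the controller *hangs*, and the run earns $0$. We write $W_\kappa(c,q)$ for the expected outcome from $c$ in mode $q$, and $W_\kappa(s)$ for the expected outcome from input $s$.

The controller is *$X$-executable* if these probabilities are uniformly approximable from below with oracle $X$. It is *executable* if no oracle is needed. △

A deterministic executable controller is just a partial computable one. With one mode, it is a determinization whose guards are evaluated by a subroutine. With two modes, it is a *one-bit controller*: the program also gets one Boolean variable, which a subroutine updates at each step.

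## 3 Reasoning about Maximal Expected Outcomes

Let $A\supseteq\mathsf{Term}$ and $h:A\to\mathbb R_{\ge0}$. We write $\mathrm{val}[A,h](c)$ for the supremum, over all strategies, of the expected value of $h$ at the first visit to $A$. Runs that miss $A$ earn $0$. We put
$$V=\mathrm{val}[\mathsf{Term},f].$$
On inputs, $V$ is the angelic weakest preexpectation $\mathsf{awp}[\![C]\!](f)$ [1, 6]. For a set $B$ of nonterminal configurations, $V^B$ denotes the value when runs that visit $B$ earn $0$.

A function $u$ with values in $[0,\infty]$ is *superharmonic at* $c$ if $u(c)\ge\sum_{c'}P(c,a,c')\,u(c')$ for all actions $a$ of $c$.

**Lemma 3.1.**

1. $\mathrm{val}[A,h]$ is the least function that equals $h$ on $A$ and is superharmonic outside $A$. It is the increasing limit of the optimal $n$-step values.
2. Let $A'\supseteq A$. If $u\ge\mathrm{val}[A,h]$ on $A'$ and $u$ is superharmonic outside $A'$, then $u\ge\mathrm{val}[A,h]$ everywhere.
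3. Let $T$ be finite and disjoint from $A$, and let $y_c<\mathrm{val}[A,h](c)$ for $c\in T$. There are a finite $F\supseteq T$, disjoint from $A$, and a choice $\pi$ of actions on $F$ such that following $\pi$ until leaving $F$ earns more than $y_c$ from each $c\in T$. Here leaving $F$ earns $h$ in $A$ and $0$ elsewhere.

*Proof.* These facts are standard. See Appendix A.1. ∎

The $n$-step approximations $V_n$ of $V$ are computable. Hence "$V(c)>y$" is semi-decidable.

**Theorem 3.2 (Ornstein [12]; see also [15]).** Consider a countable MDP with nonnegative terminal rewards whose value $V$ is finite everywhere. For every $\eta>0$, some memoryless deterministic strategy earns at least $(1-\eta)V$ from every state.

**Definition 3.3.** A *superinvariant* is a finite nonnegative function $U$ on configurations that is at least $f$ on $\mathsf{Term}$ and superharmonic elsewhere. It is *tight* at $c$ if $U(c)=V(c)$. △

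Every superinvariant satisfies $U\ge V$. Finite loop annotations that are $\mathsf{awp}$-superinvariants in the sense of [1] give one by backward propagation. If $f\le1$, the constant $1$ is a superinvariant.

## 4 A Bird's Eye View: Effective Strategy Synthesis

### 4.1 Problem Statement

> **Effective synthesis.** Given $C$, $f$ and a rational $\varepsilon\in(0,1)$, compute an executable controller with $W_\kappa\ge(1-\varepsilon)V$ on the inputs of interest, using as few modes as possible.
>
> **Exact realizability [1].** Given $C$, $f$ and a threshold $g$, decide whether some determinization $C'$ has $\mathsf{wp}[\![C']\!](f)\ge g$ on all inputs.

**Remark 4.1.** Neither relaxation in the first problem can be dropped, even if $f=1$ and $V=1$ on all inputs. Computable guards that always return can fail for a program without coins. For $\varepsilon=0$, executable controllers can fail however much memory they have. Appendix A.3 gives both examples. △

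### 4.2 First Step: Known Values

Suppose that $V$ can be computed. An algorithm can then confirm that finitely many commitments have cost little *everywhere*, by checking only the committed configurations. This makes Ornstein's theorem effective.

### 4.3 Second Step: One Bit in Place of the Values

In general $V$ can only be approximated from below. An action chosen early may later turn out to be poor, and the bit lets us choose a second time.

Mode $0$ is a provisional choice that carries no guarantee. Mode $1$ is a final choice, made only when it is provably nearly optimal. The difficulty is to show that a third choice is never needed. We prove that each provisional configuration can either be avoided at little cost or be given a final choice.

### 4.4 On the Inherent Limits

With approximate knowledge, the best known option at a configuration can improve arbitrarily often. A controller with $n$ modes offers at most $n$ candidates and sometimes misses the best one. A program that forgets its input can chain these small losses until almost nothing is left.

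## 5 Executable Controllers from Values and Superinvariants

Throughout, $I$ is a decidable set of inputs and $r_n=1-\varepsilon(1-2^{-n})$. Thus $1=r_0>r_1>\dots>1-\varepsilon$.

### 5.1 Values at All Configurations: No Memory

**Theorem 5.1.** Let $R$ be the set of configurations reachable from $I$. Suppose that $V$ is finite on $R$ and computable there with oracle $X$. From these data one can compute a memoryless deterministic $X$-executable controller that earns at least $(1-\varepsilon)V$ on $R$. Within $R$, it hangs only where $V=0$.

*Proof.* Enumerate the nonterminal $c\in R$ with $V(c)>0$ as $c_0,c_1,\dots$. Let $\pi$ assign actions to finitely many of them, and let $V_\pi$ be the value of the MDP in which these actions are compulsory. Call $\pi$ *$r$-safe* if $V_\pi>rV$ on $\operatorname{dom}\pi$. This is semi-decidable in $X$.

If $\pi$ is $r$-safe with $0<r\le1$, then $V_\pi/r\ge V$ on $\operatorname{dom}\pi\cup\mathsf{Term}$, and $V_\pi/r$ is superharmonic elsewhere. By Lemma 3.1(2), $V_\pi\ge rV$ everywhere.

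Start with $\pi_0=\emptyset$. Given an $r_n$-safe $\pi_n$, search for a finite $r_{n+1}$-safe $\pi_{n+1}\supseteq\pi_n$ that earns more than $r_{n+1}V(c_n)$ from $c_n$, even if it hangs outside its domain.

The search succeeds. Apply Theorem 3.2 to the MDP on $R$ in which $\pi_n$ is compulsory. Since $V_{\pi_n}\ge r_nV$, we obtain a strategy extending $\pi_n$ that earns more than $r_{n+1}V$ from every $c_i$. Its restriction to a sufficiently large finite set of the $c_i$ qualifies, because runs with positive outcome visit no other nonterminal configurations.

The controller is $\bigcup_n\pi_n$. To evaluate it at $c$, run the construction until $c$ receives an action. ∎

Let $H$ be the halting set.

**Corollary 5.2.**

1. If $V$ is finite on all inputs, some determinization with $H$-decidable guards earns at least $(1-\varepsilon)V$ on all inputs. First-order formulas for its guards can be computed from $C$, $f$ and $\varepsilon$.
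2. Suppose that $C$ terminates almost surely under all strategies and that $f\le M$. From $C,f,M,\varepsilon$ one can compute an executable determinization that never hangs and earns at least $V-\varepsilon$ on all inputs.

*Proof.* (1) $V$ is finite on $R$. The oracle $H$ computes it there and decides whether a configuration is one of the $c_i$. At all other configurations, take the first enabled action.

(2) Let $m_n(c)$ be the minimal probability of terminating within $n$ steps. It is computable. It tends to $1$ on $R$, since value iteration converges for finite action sets. As $V_n\le V\le V_n+M(1-m_n)$, the value is computable on $R$. Apply Theorem 5.1 with accuracy $\varepsilon/(M+1)$ to $f+1$, whose value $V+1$ is positive on $R$. ∎

Part (2) covers the class for which the lower-bound method of [1] is complete. At the price of $\varepsilon$, it needs no invariants.

### 5.2 Tables and the Securing Lemma

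We now keep two copies of each configuration and fix them in stages. This device is borrowed from the non-effective one-bit construction of Kiefer et al. [9] for games.

A *table* $\kappa$ is a finite partial map. It sends pairs $(c,b)$, with $c$ nonterminal and $b\in\{0,1\}$, to an action and a next bit for each successor. We read it as a controller that hangs where it is undefined. The numbers $W_\kappa(c,b)$ are computable rationals, and they can only grow when $\kappa$ is extended. Put
$$S(\kappa)=\{c:(c,0)\in\operatorname{dom}\kappa\},\qquad Z(\kappa)=\{c:(c,1)\in\operatorname{dom}\kappa\}.$$
Configurations in $Z(\kappa)$ are *secured*. For $0<r\le1$, the table is *$r$-sound* if $W_\kappa(z,1)\ge rV(z)$ for all $z\in Z(\kappa)$.

**Lemma 5.3 (Securing).** Let $\kappa$ be $r$-sound. Let $B$ and $T$ be sets of nonterminal configurations such that $T$ is finite, $T$ is disjoint from $B\cup Z(\kappa)$, and
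$$S(\kappa)\subseteq T\cup B\cup Z(\kappa).$$
Let $y_c<V^B(c)$ for $c\in T$. Then some table $\kappa'\supseteq\kappa$ satisfies:

- $Z(\kappa')=Z(\kappa)\cup T$;
- $S(\kappa')\setminus S(\kappa)$ is disjoint from $B$;
- $W_{\kappa'}(c,1)>r\,y_c$ for all $c\in T$.

*Proof.* Write $Z=Z(\kappa)$ and $A=\mathsf{Term}\cup B\cup Z$. Let $h$ be $f$ on $\mathsf{Term}$, $V$ on $Z$, and $0$ on $B\setminus Z$. Soundness makes $h$ finite. By Lemma 3.1(2), $\mathrm{val}[A,h]\ge V^B$. Take $F$ and $\pi$ from Lemma 3.1(3).

Let $b(c)=1$ for $c\in T\cup Z$, and $b(c)=0$ otherwise. For each $c\in F$, add an entry at $(c,b(c))$ that plays $\pi(c)$ and passes the bit $b(c')$ to each successor $c'$. These entries are new: $T$ misses $Z$, and $F\setminus T$ misses $T\cup B\cup Z\supseteq S(\kappa)$.

Started at $(c,1)$ with $c\in T$, the new table follows $\pi$ until it leaves $F$. If it then enters $Z$, it does so in mode $1$ and earns at least $rV$. So it earns at least $rh$ wherever it enters $A$, and $W_{\kappa'}(c,1)>r\,y_c$. ∎

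Each of the next two constructions computes an increasing sequence of $(1-\varepsilon)$-sound tables. Their union, started in mode $1$, is an executable one-bit controller. It earns at least $(1-\varepsilon)V$ from every configuration that is ever secured.

### 5.3 Values on the Inputs: One Bit

Assume that we are given a computable $g:I\to\mathbb R_{\ge0}$ with $g=V$ on $I$. We first derive upper bounds at internal configurations.

A *plan* $\tau$ from $s\in I$ prescribes actions along a finite tree of histories and gives up elsewhere. Let $\mathrm{rew}(\tau)$ be its expected outcome. For nonterminal $c$, let $p(\tau,c)$ be the probability of visiting $c$. Let $\mathrm{rew}(\tau,c)$ be the part of $\mathrm{rew}(\tau)$ earned on runs that visit $c$. Define
$$G(c)=\inf\left\{\frac{g(s)-\mathrm{rew}(\tau)+\mathrm{rew}(\tau,c)}{p(\tau,c)}\ :\ s\in I,\ \tau\text{ a plan from }s,\ p(\tau,c)>0\right\}.$$
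The condition "$G(c)<y$" is semi-decidable. Moreover $G\ge V$. Indeed, following $\tau$ until it visits $c$ and then playing nearly optimally shows that
$$\mathrm{rew}(\tau)-\mathrm{rew}(\tau,c)+p(\tau,c)V(c)\le V(s)=g(s).$$

**Lemma 5.4.** Let $s\in I$ with $V(s)>0$, and let $D\ni s$ be a finite set of nonterminal configurations. There is $B\subseteq D\setminus\{s\}$ such that
$$0<V^B(c)=V(c)=G(c)<\infty\qquad\text{for all }c\in D\setminus B.$$

*Proof.* Choose $B\subseteq D$ maximal with $V^B(s)=V(s)$. Then $s\notin B$. Fix $c\in D\setminus B$. By maximality,
$$\gamma=V(s)-V^{B\cup\{c\}}(s)>0.$$
Take plans $\tau_n$ from $s$ that give up on entering $B$ and satisfy $\mathrm{rew}(\tau_n)\to V(s)$. Their runs that avoid $c$ contribute at most $V(s)-\gamma$. Hence, for large $n$,
$$\gamma/2\le\mathrm{rew}(\tau_n,c)\le p(\tau_n,c)\,V^B(c).$$
So $c$ is reachable from $s$, which makes $V(c)$ finite. It follows that $V^B(c)>0$ and that $p(\tau_n,c)$ is bounded away from $0$. Therefore
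$$V^B(c)\le V(c)\le G(c)\le V^B(c)+\frac{V(s)-\mathrm{rew}(\tau_n)}{p(\tau_n,c)},$$
and the last term tends to $0$. ∎

**Theorem 5.5.** From $C$, $f$, $\varepsilon$, $I$ and an algorithm for a finite function $g$ with $g=V$ on $I$, one can compute an executable deterministic one-bit controller with $W_\kappa\ge(1-\varepsilon)V$ on $I$.

*Proof.* Enumerate the $s\in I$ with $V(s)>0$ as $s_0,s_1,\dots$, and let $\kappa_0$ be empty. Suppose that $\kappa_n$ is $r_n$-sound. Search for a table $\kappa_{n+1}\supseteq\kappa_n$ that secures $s_n$ and satisfies
$$W_{\kappa_{n+1}}(c,1)>r_{n+1}G(c)\qquad\text{for all }c\in Z(\kappa_{n+1})\setminus Z(\kappa_n).$$
The condition is semi-decidable. Since $G\ge V$, any such table is $r_{n+1}$-sound.

It remains to show that one exists. If $s_n\in Z(\kappa_n)$, take $\kappa_n$. Otherwise, apply Lemma 5.4 to $s_n$ and $D=(S(\kappa_n)\cup\{s_n\})\setminus Z(\kappa_n)$. Then apply Lemma 5.3 with $T=D\setminus B$ and $y_c=(r_{n+1}/r_n)\,G(c)<V^B(c)$. ∎

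### 5.4 Superinvariants: One Bit without a Promise

Theorem 5.5 needs $g$ to be exact on *every* input in $I$. Otherwise one search could run forever and block all later inputs. A superinvariant removes this promise.

Let $U$ be a computable superinvariant. Define the *slack* $\lambda(c)=1-V(c)/U(c)$, with $\lambda(c)=1$ if $U(c)=0$. For $0<\theta\le1$, the condition "$\lambda(c)<\theta$" says that $V(c)>(1-\theta)U(c)$, so it is semi-decidable.

**Lemma 5.6.** Let $0<\beta\le1$, and let $B$ be the set of nonterminal $c$ with $\lambda(c)\ge\beta$. Then $V^B\ge(1-\lambda/\beta)\,U$.

*Proof.* The function $u=(1-\beta)U+\beta V^B$ is at least $V$ on $\mathsf{Term}\cup B$ and is superharmonic elsewhere. By Lemma 3.1(2), $u\ge V=(1-\lambda)U$. Rearranging gives the claim. ∎

**Theorem 5.7.** From $C$, $f$, $\varepsilon$ and any computable superinvariant $U$, one can compute an executable deterministic one-bit controller such that
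$$U(c)=V(c)\quad\text{implies}\quad W_\kappa(c,1)\ge(1-\varepsilon)V(c)$$
for all configurations $c$.

*Proof.* We use a finite-injury priority argument. Enumerate all nonterminal configurations as $c_0,c_1,\dots$, and let $\gamma_i=\varepsilon2^{-i-1}$.

The algorithm maintains a table $\kappa$, a rational $r$, and an eventually constant sequence of integers $m_i$. Initially $\kappa$ is empty, $r=1$, and all $m_i$ are $0$. The integers determine tolerances
$$\theta_0=1,\qquad\theta_{i+1}=\theta_i\,\gamma_i^{\,m_i+1}.$$
We preserve two properties:

- **(P1)** $\kappa$ is $r$-sound.
- **(P2)** For every $i$, at most $m_i$ configurations in $S(\kappa)$ have slack at least $\theta_{i+1}$.

*Stage $t$.* Look for the least $i\le t$ such that $c_i\notin Z(\kappa)$ and $t$ steps of computation confirm $\lambda(c_i)<\theta_{i+1}$. If there is none, go to the next stage. Otherwise *serve* $i$, by searching for a table $\kappa'\supseteq\kappa$ such that

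- (a) $c_i\in Z(\kappa')$;
- (b) $W_{\kappa'}(c,1)>r(1-\gamma_i)U(c)$ for all $c\in Z(\kappa')\setminus Z(\kappa)$;
- (c) $\lambda(c)<\theta_i$ for all $c\in S(\kappa')\setminus S(\kappa)$.

Then set $\kappa:=\kappa'$ and $r:=r(1-\gamma_i)$, and set $m_j:=|S(\kappa')|$ for all $j\ge i$.

*Every search ends.* The three conditions are semi-decidable, so it suffices to find one solution. The $m_i+1$ intervals
$$[\theta_i\gamma_i^{\,j+1},\ \theta_i\gamma_i^{\,j}),\qquad 0\le j\le m_i,$$
are disjoint and lie in $[\theta_{i+1},\theta_i)$. By (P2), one of them, say $[\gamma_i\beta,\beta)$, contains the slack of no member of $S(\kappa)$. Let $B$ be as in Lemma 5.6, and put
$$T=(S(\kappa)\cup\{c_i\})\setminus(B\cup Z(\kappa)).$$
Since $\lambda(c_i)<\theta_{i+1}\le\gamma_i\beta$, we have $c_i\in T$. By the choice of the interval, every $c\in T$ has $\lambda(c)<\gamma_i\beta$. Thus $U(c)>0$, and Lemma 5.6 gives $V^B(c)>(1-\gamma_i)U(c)$. Lemma 5.3 now yields a table with (a) and (b). It also satisfies (c), because its new mode-$0$ entries lie outside $B$ and $\beta\le\theta_i$.

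*The properties persist.* (P1) follows from (b) and $U\ge V$. For $j\ge i$, (P2) holds by the new choice of $m_j$. For $j<i$, the numbers $m_j$ and $\theta_{j+1}$ are unchanged, and all new members of $S(\kappa)$ have slack below $\theta_i\le\theta_{j+1}$.

*Every tight configuration of positive value is secured.* Each index is served at most once, so $r\ge1-\sum_i\gamma_i=1-\varepsilon$ throughout. Suppose that $\lambda(c_i)=0$ and that $c_i$ is never secured. From some stage on, no index $j\le i$ is served, and so $\theta_{i+1}$ stays constant. Eventually $\lambda(c_i)<\theta_{i+1}$ is confirmed. Then some $j\le i$ is served, a contradiction.

For terminal configurations and those of value $0$, there is nothing to prove. ∎

Taking $U=1$ gives synthesis with no annotations at all.

**Corollary 5.8.** There is an algorithm that maps any program $C$, decidable postcondition $\psi$ and $\varepsilon>0$ to an executable deterministic one-bit controller with the following property. From every input with $\mathsf{awp}[\![C]\!]([\psi])=1$, the controlled program terminates in $\psi$ with probability at least $1-\varepsilon$.

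## 6 Limits of Strategy Synthesis

Unless stated otherwise, $f=1$ in this section, so outcomes are termination probabilities.

### 6.1 The Bit Is Necessary

Let $E_e$ be the set enumerated by machine $e$, and let $E_e[t]$ be the part enumerated within $t$ steps.

**Theorem 6.1.** There is a plain program that can be made to terminate almost surely from every input, but for which every executable memoryless controller has $\inf_sW_\kappa(s)\le3/4$. For deterministic ones, the infimum is $0$.

*Proof.* The program has parameters $e,k,i,t$.

```
if i > 0 and <e,k,i> ∉ E_e[t] then stop;
t := 0;
repeat forever:
  if true → { wait until <e,k,i> ∈ E_e; stop }            (jump)
  □  true → { if <e,k,0> ∈ E_e[i] then diverge;           (walk)
              { stop } [2^-k] { i := i+1 } }
```

Consider an input that passes the first line. If $\langle e,k,i\rangle\in E_e$, jumping terminates. Otherwise $i=0$ and $\langle e,k,0\rangle\notin E_e$, so walking forever terminates almost surely.

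Fix an executable memoryless controller. The configuration at the choice is determined by $\langle e,k,i\rangle$. The set of triples at which the controller walks with probability greater than $1/2$ is computably enumerable. Let $e$ be an index of this set, and fix $k$.

Let $j$ be least such that $\langle e,k,j\rangle\notin E_e$ or $\langle e,k,0\rangle\in E_e[j]$. Such a $j$ exists. In the first case, jumping at $j$ diverges, and walking has probability at most $1/2$. Otherwise, walking at $j$ diverges and has probability greater than $1/2$. In both cases the controller fails from $j$ with probability at least $1/2$. If it is deterministic, it fails surely.

If $j=0$, the input $(e,k,0,0)$ leads to this configuration. If $j>0$, then for large $t$ the input $(e,k,j-1,t)$ leads to the choice at $j-1$. There the controller walks with probability greater than $1/2$, and then proceeds to $j$ with probability $1-2^{-k}$. It thus fails with probability at least $(1-2^{-k})/4$, or at least $1-2^{-k}$ if it is deterministic. Let $k\to\infty$. ∎

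This program satisfies the hypotheses of Theorems 5.5 and 5.7, with $g=1$ and $U=1$.

### 6.2 Approximate Values: No Finite Memory

For $x\in\mathbb N^n$, let $H(x)=\{j:x_j\in H\}$. Let $H_t(x)$ be the set of $j$ such that machine $x_j$ halts within $t$ steps. We use a relativized form of Beigel's nonspeedup theorem.

**Lemma 6.2 ([3]).** Let $n\ge1$. Suppose that an algorithm with oracle $X$, given $x\in\mathbb N^n$, enumerates at most $n$ sets, one of which is $H(x)$. Then $X$ computes $H$.

*Proof.* See Appendix A.2. ∎

**Theorem 6.3.** For every rational $\delta\in(0,1)$, there is a plain program such that:

1. $V\ge1-\delta$ on all inputs.
2. If $X$ does not compute $H$, then every $X$-executable controller with finitely many modes, even a randomized one, has $\inf_sW_\kappa(s)=0$.

*Proof.* The parameters are $n,k\ge1$, a list $L$ of $n$-tuples, and a time bound $t$. For $J\subseteq\{1,\dots,n\}$, let $\mathrm{risk}(J)=2^{-k(|J|+1)}$.

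```
if the sum of risk(H_t(x)) over the entries x of L exceeds δ then stop;
t := 0;
while L is not empty:
  x := first entry of L;
  choose J ⊆ {1,…,n};                     (n binary choices)
  wait until x_j ∈ H for all j ∈ J;
  { diverge } [risk(J)] { skip };
  delete the first entry of L; clear x and J
```

(1) Choose $J=H_t(x)$ in each round, using the initial value of $t$. By the union bound, this fails with probability at most $\delta$.

(2) Let the controller have $n$ modes, and take $k$ with $2^{-k}\le\delta/2$. The configuration at the start of a round is determined by $n$, $k$ and the remaining list.

Fix a list $L$. Call $J$ a *candidate* for $x$ if, from some mode, the controller chooses $J$ with probability greater than $1/2$ in the round whose list is $x$ followed by $L$. Each mode contributes at most one candidate. The candidates can be enumerated with oracle $X$, because each of these probabilities is a sum of products of numbers approximable from below. By Lemma 6.2, there is an $x$ for which $H(x)$ is not a candidate.

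Put $\rho=\mathrm{risk}(H(x))$. Whatever the mode at the start of this round, with probability at least $1/2$ the controller hangs or chooses some $J\ne H(x)$. If it hangs or $J\not\subseteq H(x)$, the run fails. If $J\subsetneq H(x)$, then $\mathrm{risk}(J)\ge2^k\rho$. Since $2^k\rho\le1$, the round fails with probability at least $2^{k-1}\rho$ from every mode.

Starting from the empty list, repeatedly prepend such a tuple. This produces risks $\rho_1,\rho_2,\dots$ with $2^{-k(n+1)}\le\rho_i\le\delta/2$. After finitely many steps,
$$\delta/2<\sum_i\rho_i\le\delta.$$
Choose $t$ so large that $H_t(x)=H(x)$ for every entry $x$ of the resulting list. This input passes the first line, and its termination probability is at most
$$\prod_i\bigl(1-2^{k-1}\rho_i\bigr)\le\exp\bigl(-2^{k-2}\delta\bigr).$$
Let $k\to\infty$. ∎

Here $U=1$ is tight up to $\delta$ on all inputs. So exactness cannot be weakened in Theorems 5.5 and 5.7. By Corollary 5.2(1), $H$ is precisely the oracle that is needed.

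The following simple observation shows that the restriction to finitely many modes is also sharp. Number the inputs $s_0,s_1,\dots$.

**Proposition 6.4.** Let $g$ be computable with $g<V$ on $I$. Let $m:\mathbb N\to\mathbb N$ be computable, nondecreasing and unbounded. Some executable deterministic controller earns more than $g$ on $I$, starts from $s_i$ in mode $m(i)$, and never changes its mode.

*Proof.* For each $q$, the set $\{s_i\in I:m(i)=q\}$ is finite and can be computed. By Lemma 3.1(3), some finite choice of actions earns more than $g$ on this set. Find one by search and use it in mode $q$. ∎

### 6.3 Exact Realizability Is Highly Undecidable

We now allow arbitrary guards. For computable $g$, the verification statement $\mathsf{awp}[\![C]\!](f)\ge g$ is $\Pi^0_2$, since it reads $\forall s\,\forall k\,\exists n:\ V_n(s)>g(s)-2^{-k}$.

We use two results of Kleene [14, Ch. 16]. First, for a suitable uniformly computable sequence of trees $\mathcal T\subseteq\mathbb N^{<\omega}$, having an infinite path is $\Sigma^1_1$-complete. Second, some computable tree has an infinite path but no hyperarithmetical one.

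**Theorem 6.5.**

1. It is $\Sigma^1_1$-complete to decide whether a plain program has a determinization that terminates with probability at least $1/2$ from every input. Hardness holds even if $V$ is explicitly given on the inputs and exceeds $1/2$ there.
2. Some plain program has such a determinization, but none with hyperarithmetical guards.

*Proof.* A determinization is given by the set of configurations at which it takes the first branch. Its correctness is $\Pi^0_2$ in that set. So the problem is in $\Sigma^1_1$.

Let $\mathcal T$ be a computable tree. Call a nonempty sequence $w\in\mathbb N^{<\omega}$ *blocked* if no node of $\mathcal T$ of the same length is pointwise at most $w$. This is decidable. The program $C_{\mathcal T}$ has parameter $w$.

```
if w is not blocked then stop;
choose j < |w|;
{ { stop } [2^-(w(j)+1)] { diverge } }
[1/2]
{ clear w;
  k := 0; while (*) { k := k+1 }; { diverge } [2^-k] { stop } }
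```

The configuration at the start of the ladder depends only on $j$. Suppose that a determinization fails from there with probability $\ell_j$. Then $\ell_j>0$, whether or not it leaves the ladder. Choosing $j$ on a blocked $w$ terminates with probability
$$\tfrac12+\tfrac12\bigl(2^{-w(j)-1}-\ell_j\bigr).\tag{$*$}$$
In particular, $V=\frac12+\max_j2^{-w(j)-2}$ on blocked inputs, and $V=1$ on all other inputs.

Suppose that $\mathcal T$ has an infinite path $z$. Leave ladder $j$ at $k=z(j)$, so that $\ell_j=2^{-z(j)}$. For every blocked $w$ there is $j<|w|$ with $z(j)\ge w(j)+1$. Choosing this $j$ makes $(*)$ at least $1/2$.

Conversely, take a determinization that meets the threshold. Let $d(j)$ be least with $2^{-d(j)-1}<\ell_j$. If a prefix $w$ of $d$ were blocked, then $(*)$ would be below $1/2$ for every choice of $j$. So no prefix of $d$ is blocked. The nodes of $\mathcal T$ that are pointwise at most $d$ therefore form an infinite, finitely branching tree. By König's lemma, it has an infinite path. This proves (1).

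The leftmost such path is arithmetical in $d$, and $d$ is arithmetical in the guards. Kleene's second result thus gives (2). ∎

**Corollary 6.6.** No calculus for the judgment "$C$ has a determinization meeting the lower bound $g$" is sound and relatively complete in the sense of Cook [5]. Here derivations are finite objects that can be checked with an oracle for true first-order arithmetic.

*Proof.* The derivable judgments are enumerable in that oracle, so they form a hyperarithmetical set. A $\Sigma^1_1$-complete set is not hyperarithmetical. ∎

## 7 Related Work

***Deductive Strategy Synthesis.*** Batz et al. [1] pose the synthesis problem and derive permissive strategies from loop invariants. For lower bounds they extend a rule of Hark et al. [7]. They observe that optimal determinizations need not exist. Theorem 6.5 concerns the different issue of recognizing the specifications that can be met. Verscht et al. [16] reduce multiobjective synthesis to the method of [1]. These methods can produce short, readable guards, which our searches are not designed to do.

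***Strategy Complexity in Infinite MDPs.*** Ornstein [12] proves Theorem 3.2 by fixing actions in stages, and our Theorem 5.1 uses his result as a black box. He also gives an uncountable counterexample, and Blackwell and Ramakrishnan [4] give a Borel one. Accumulating small unavoidable losses is the idea behind Ornstein's example. In Theorem 6.3, the losses come from the nonspeedup theorem [3] instead.

Kiefer et al. [9] show that one bit is necessary and sufficient for uniformly near-optimal reachability in countable *games* with finite action sets. Their strategies need not be computable, and the bit is forced by the opponent. In our setting there is no opponent, and the bit is forced by computability. Lemma 5.4 and the priority argument are what let the construction proceed without access to the values.

***Hardness of Verification.*** Kaminski et al. [8] place expected outcomes and almost-sure termination in the arithmetical hierarchy. Batz et al. [2] give a relatively complete verification calculus for purely probabilistic programs. Closest to Theorem 6.5 is the result of Majumdar and Sathiyanarayana [10], also proved by encoding computable trees, that positive almost-sure termination with nondeterminism is $\Pi^1_1$-complete. Their problem concerns unbounded runtimes. Ours concerns probabilities, and its hardness comes from the guards being shared by all inputs.

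## 8 Conclusion & Future Work

Nearly optimal synthesis can be fully automated when the optimal value is known exactly, at the cost of at most one Boolean variable. With any relative error in that knowledge, finitely many modes can be worthless. Exact realizability lies beyond every relatively complete calculus.

It remains open for which natural classes of programs the one-bit controllers can be made efficient. The corresponding classification for long-run objectives is open as well.

## References

[1] K. Batz, T. J. Biskup, J.-P. Katoen, T. Winkler. Programmatic strategy synthesis: Resolving nondeterminism in probabilistic programs. *POPL*, 2024. arXiv:2311.06889.

[2] K. Batz, B. L. Kaminski, J.-P. Katoen, C. Matheja. Relatively complete verification of probabilistic programs. *POPL*, 2021.

[3] R. Beigel, W. Gasarch, J. Gill, J. Owings. Terse, superterse, and verbose sets. *Information and Computation* 103, 1993.

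[4] D. Blackwell, S. Ramakrishnan. Stationary plans need not be uniformly adequate for leavable, Borel gambling problems. *Proc. AMS* 102, 1988.

[5] S. A. Cook. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7, 1978.

[6] F. Gretz, J.-P. Katoen, A. McIver. Operational versus weakest precondition semantics for the probabilistic guarded command language. *QEST*, 2012.

[7] M. Hark, B. L. Kaminski, J. Giesl, J.-P. Katoen. Aiming low is harder. *POPL*, 2020.

[8] B. L. Kaminski, J.-P. Katoen, C. Matheja. On the hardness of analyzing probabilistic programs. *Acta Informatica* 56, 2019.

[9] S. Kiefer, R. Mayr, M. Shirmohammadi, P. Totzke. Strategy complexity of reachability in countable stochastic 2-player games. arXiv:2203.12024.

[10] R. Majumdar, V. R. Sathiyanarayana. Positive almost-sure termination: Complexity and proof rules. *POPL*, 2024. arXiv:2310.16145.

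[11] A. McIver, C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer, 2005.

[12] D. Ornstein. On the existence of stationary optimal strategies. *Proc. AMS* 20, 1969.

[13] M. L. Puterman. *Markov Decision Processes*. Wiley, 1994.

[14] H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.

[15] J. van der Wal. On stationary strategies in countable state total reward Markov decision processes. *Math. Oper. Res.* 9, 1984.

[16] L. Verscht, H. Mertens, K. Batz, S. Junges, B. L. Kaminski, J.-P. Katoen. Multiobjective preexpectation reasoning for probabilistic programs. arXiv:2608.13268, 2026.

## A Omitted Proofs

### A.1 Proof of Lemma 3.1

(1) This is the basic theorem of positive dynamic programming [13, Ch. 7].

(2) Let $v=\mathrm{val}[A,h]$ and $w=\min(u,v)$. On $A'$ we have $w=v$, and $w\le v$ holds everywhere. So $w$ equals $h$ on $A$ and is superharmonic on $A'\setminus A$. Outside $A'$, it is a minimum of two superharmonic functions and hence superharmonic. By (1), $w\ge v$.

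(3) Choose $n$ such that the $n$-step value exceeds $y_c$ at every $c\in T$. Let $F$ consist of the configurations outside $A$ that are reachable from $T$ within $n$ steps. Stopping upon leaving $F$ gives a finite MDP whose value at each $c\in T$ exceeds $y_c$. A finite MDP with terminal rewards has a memoryless deterministic strategy that is optimal from all states [13, Ch. 7]. ∎

### A.2 Proof of Lemma 6.2

We recall the known argument. Take the least $n$ for which such an algorithm exists. If $n=1$, wait for the only candidate.

Let $n>1$. Suppose that for every $y\in\mathbb N^{n-1}$ there is a $z$ such that two distinct candidates for $(y,z)$ agree on $\{1,\dots,n-1\}$. Given $y$, search for such a $z$ and enumerate the restrictions of its candidates. This gives at most $n-1$ sets, one of which is $H(y)$. That contradicts minimality.

So some $y$ has no such $z$. Fix $y$ and $H(y)$ as constants. Given $z$, wait for the unique candidate for $(y,z)$ whose restriction is $H(y)$. It contains $n$ if and only if $z\in H$. ∎

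### A.3 Examples for Remark 4.1

*Guards that always return.* Let $A_0$ and $A_1$ be disjoint, computably enumerable and computably inseparable. On input $(e,t)$, the program stops unless $e$ enters $A_0\cup A_1$ within $t$ steps. Otherwise it clears $t$, chooses $b\in\{0,1\}$, and waits until $e\in A_b$. Then $V=1$ on all inputs. A total computable guard with positive outcome on all inputs would separate $A_0$ from $A_1$.

*The case $\varepsilon=0$.* On input $e$, the program chooses $b\in\{0,1\}$ and runs rounds $i=0,1,\dots$. Round $i$ diverges if $\langle e,b\rangle\in E_e[i]$ and $\langle e,1-b\rangle$ was not enumerated before $\langle e,b\rangle$. Otherwise the round stops the program with probability $1/2$. At least one choice of $b$ terminates almost surely, so $V=1$ on all inputs.

Given an executable controller, consider the pairs $\langle e',b\rangle$ such that it chooses $b$ on input $e'$ with positive probability. They form a computably enumerable set, say $E_e$. On input $e$, the controller either hangs, or chooses with positive probability the branch that is enumerated first. In both cases it terminates with probability less than $1$. ∎
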